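\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{prop*}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\newcommand{\vphi}{\varphi}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\op}{op}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Free Poisson von Neumann algebras of integrable weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
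\maketitle

\begin{abstract}
\noindent
Given a factor $B$ and a normal, faithful, semifinite weight $\vphi$ on it, Yang's free Poisson construction produces a von Neumann algebra $\Gamma(B,\vphi)$ with a faithful vacuum state. For finite $\vphi$ this algebra has a description in terms of free products. We treat integrable weights, whose centralizers contain no non-zero projection of finite weight. For injective $B$, we show that $\Gamma(B,\vphi)$ with its vacuum state is isomorphic to the free Araki--Woods factor of the regular representation of $\R$ with its free quasi-free state if and only if $\vphi$ is integrable. In particular, the dominant weights on all infinite injective factors have the same free Poisson algebra. For an arbitrary factor $B$, all integrable weights give the same algebra and state. As an application, we identify the even subfactor of a free Araki--Woods factor with absolutely continuous spectrum.
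\end{abstract}


\section*{Introduction}

Given a Hilbert space, there are two basic ways to produce free random variables on its full Fock space. Sums of creation and annihilation operators are semicircular, and in \cite{Shl97} Shlyakhtenko used them to attach a \emph{free Araki--Woods factor}, with its \emph{free quasi-free state}, to an orthogonal representation of $\R$. Adding a preservation operator gives free Poisson variables instead. In \cite{Yang}, Yang used these to attach a von Neumann algebra $\Gamma(B,\vphi)$ to a von Neumann algebra $B$ with a weight $\vphi$, which plays the part of the intensity measure. He determined when $\Gamma(B,\vphi)$ is a factor, and for finite $\vphi$ he decomposed it in terms of free products. One would like to know which factors arise from a general weight, and in particular when the Poisson construction returns a free Araki--Woods factor.

This paper answers the question for weights on injective factors that are \emph{integrable} in the sense of Connes and Takesaki \cite{CT77}. These include all dominant weights, and the weights $\Tr(h\,\cdot\,)$ on $\mathcal B(K)$ for which $h$ has absolutely continuous spectrum. Write $(R,\rho)$ for the free Araki--Woods factor of the regular representation with its free quasi-free state, and $\vphi_\Omega$ for the vacuum state on $\Gamma(B,\vphi)$. For every injective factor $B$ with separable predual we prove
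\[
(\Gamma(B,\vphi),\vphi_\Omega)\cong (R,\rho)\quad\Longleftrightarrow\quad \vphi\text{ is integrable}.
\]
So for these weights the Poisson algebra and its state forget both $\vphi$ and $B$, including the type of $B$. Integrability is a finer condition than absolute continuity of the modular spectrum of $\vphi_\Omega$ (Corollary~\ref{cor:typeI}). We do not determine the isomorphism class of $\Gamma(B,\vphi)$ when $\vphi$ is not integrable.

One difficulty is that an integrable weight is infinite on every non-zero projection in its centralizer. It therefore cannot be exhausted by finite corners, and the description for finite weights does not apply. We instead realize $\Gamma(B,\vphi)$ as a corner of the algebra of a graph with two vertices, one carrying $B$ and the other $\C$. This is a form of the familiar expression of compound free Poisson variables as $sas$ with $s$ semicircular \cite{NS96}. For scalar vertices and finitely many weighted edges, such algebras were introduced and identified by Hartglass and Nelson \cite{HN}, who also study them through the corner at a vertex. Here the edges form a module with a continuous spectrum of weights, and we use the operator-valued framework of \cite{Shl99,KW}.

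Our isomorphisms rely on two recent ideas. The first is the approximation argument from the solution of the free group factor problem \cite{OAI}, in the form isolated by Shlyakhtenko \cite[Proposition 1.1]{Shl26}. The second is due to Chakraborty \cite{Cha}, whose work is the closest to ours. He showed that over a type $\mathrm{III}_1$ factor absolutely continuous semicircular systems can be exchanged for one another. He also twisted such systems by the modular translates of almost state-preserving unitaries, and so proved $R*L^\infty[0,1]\cong R$. That isomorphism cannot preserve the states. We apply the same twist to a partial isometry between the two vertices. It turns edges into loops and moves finite dimensional pieces of $B$ to the scalar vertex, while the state at that vertex is preserved exactly. The converse implication uses the coarseness theorem for free group factors \cite{HJK} and a theorem of Boutonnet and Houdayer \cite{BH}.

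Section~\ref{sec:prelim} fixes notation and states the results we quote. Section~\ref{sec:graph} realizes $\Gamma(B,\vphi)$ as a corner of a graph algebra and translates integrability into a property of the edges. Section~\ref{sec:tools} contains four lemmas on type $\mathrm{III}_1$ factors and approximation. In Section~\ref{sec:main} we first change the edges, then remove the vertex carrying $B$, and finally show that the other edges obstruct an isomorphism with $(R,\rho)$. The Appendix contains the application to even subfactors and a table of notation.


\section{Preliminaries}\label{sec:prelim}

\subsection{House rules}

Apart from ultrapowers, all von Neumann algebras have separable predual and all Hilbert spaces are separable. Weights are normal, faithful and semifinite.

\begin{itemize}
\item $L^2(A)$ is the standard form of $A$, with modular conjugation $J$. For a weight $\vphi$ we put $\mathfrak n_\vphi=\{x:\vphi(x^*x)<\infty\}$ and $\mathfrak m_\vphi=\operatorname{span}\mathfrak n_\vphi^*\mathfrak n_\vphi$. The GNS vector of $x\in\mathfrak n_\vphi$ is written $x\vphi^{1/2}$.

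\item For weights $\omega,\vphi$ we write $\omega^{it}\xi\vphi^{-it}$ for $\Delta_{\omega,\vphi}^{it}\xi$, and $\omega^{it}\vphi^{-it}\in A$ for the Connes cocycle.

\item $(M,\psi)\cong(N,\psi')$ means that there is an isomorphism preserving the functionals. We put $\|x\|_\psi=\psi(x^*x)^{1/2}$.

\item A subalgebra of $(M,\psi)$ is \emph{invariant} if $\sigma^\psi$ preserves it. By Takesaki's theorem an invariant von Neumann subalgebra is the range of a $\psi$-preserving conditional expectation. In particular, it equals $M$ as soon as $\psi^{1/2}$ is cyclic for it.

\item $c(M)=M\rtimes_{\sigma^\psi}\R$ is the continuous core, with trace $\Tr$ and canonical unitaries $u_t$ generating $L(\R)$. The regular representation of $\R$ is $(\lambda_tf)(s)=f(s-t)$.
\end{itemize}

\subsection{Free Poisson algebras}

Let $\vphi$ be a weight on $B$, let $H=L^2(B)$, and let $\cF(H)$ be the full Fock space with its creation operators $\ell(\xi)$. For $b\in B$, let $\pi(b)$ vanish on the vacuum and act by $b$ on the first leg of each $H^{\otimes n}$. Following \cite{Yang}, $\Gamma(B,\vphi)$ is the von Neumann algebra generated by
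\[
X(b)=\ell(b\vphi^{1/2})+\ell(b^*\vphi^{1/2})^*+\pi(b)+\vphi(b)1,\qquad b\in\mathfrak m_\vphi,
\]
and $\vphi_\Omega$ is its vacuum state. The weight $\vphi$ is \emph{integrable} if the right ideal
\[
\mathfrak r=\Big\{x\in B:\ \int_\R\sigma^\vphi_t(xx^*)\,dt\text{ is bounded}\Big\}
\]
is $\sigma$-weakly dense in $B$.

\subsection{Results quoted from the literature}

We begin with what is known about $(R,\rho)$.

\begin{thm}\label{thm:R}
\begin{enumerate}
\item[(a)] \cite[Lemma 3.3]{Cha} The free Araki--Woods factor of any non-zero orthogonal representation with absolutely continuous spectrum, with its free quasi-free state, is isomorphic to $(R,\rho)$.
\item[(b)] \cite[Theorem 4.8]{Shl98} $c(R)\cong L(\F_\infty)\,\bar\otimes\,\mathcal B(\ell^2)$.
\item[(c)] \cite{BH} An injective invariant subalgebra of a free Araki--Woods factor with its free quasi-free state lies in the almost periodic free summand. For $(R,\rho)$ it is therefore $\C1$.
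\end{enumerate}
\end{thm}

An $N$--$N$ bimodule is called \emph{coarse} here if it embeds in a multiple of $L^2(N)\otimes L^2(N)$. Equivalently, the two actions extend to a normal representation of $N\bar\otimes N^{\op}$. The next result is a consequence of the random matrix solution of the Peterson--Thom conjecture, due to Hayes, Belinschi--Capitaine and Bordenave--Collins.

\begin{thm}[\cite{HJK}]\label{thm:coarse}
If $Q$ is a maximal injective subalgebra of an interpolated free group factor $N$, then $L^2(N)\ominus L^2(Q)$ is a coarse $Q$--$Q$ bimodule.
\end{thm}

Fix a free ultrafilter $\cU$ on $\N$, and let $(N^\cU,\psi^\cU)$ denote the Ocneanu ultrapower.

\begin{thm}[{\cite[Section 4]{AH}}]\label{thm:AH}
Let $N$ be a type $\mathrm{III}_1$ factor with a faithful normal positive functional $\psi$. Then $N^\cU$ is a type $\mathrm{III}_1$ factor on which any two faithful normal states are unitarily conjugate. The centralizer of $\psi^\cU$ is a $\mathrm{II}_1$ factor, and its elements $(x_n)$ satisfy $\lim_\cU\|x_n\psi-\psi x_n\|=0$.
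\end{thm}

We also use that a von Neumann algebra other than $\C$ which has a faithful normal state with trivial centralizer is a type $\mathrm{III}_1$ factor \cite{Lon}. Finally, we record a consequence of the classification of injective factors.

\begin{lem}\label{lem:martingale}
An injective factor $B$ has a faithful normal state $\omega$ and an increasing sequence of invariant, unital, finite dimensional subalgebras $B_k$ with weakly dense union.
\end{lem}

\begin{proof}
By \cite{Con,Haa}, if $B$ is not of type $\mathrm{III}_0$ then it is a finite or infinite tensor product of matrix algebras with respect to faithful states, possibly tensored with $\mathcal B(\ell^2)$. On $\mathcal B(\ell^2)$ use a diagonal state and the subalgebras $M_k(\C)\oplus\C$.

If $B$ is of type $\mathrm{III}_0$ then it is a Krieger factor \cite{Con}. By \cite{DH} it comes from the tail equivalence relation of a Bratteli diagram with a Markov measure. Let $B_k$ be spanned by the matrix units indexed by pairs of paths of length $k$ with the same endpoint. The Radon--Nikodym derivative is constant on each of these matrix units, so $B_k$ is invariant.
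\end{proof}

\subsection{Fock spaces over a von Neumann algebra}

Let $\psi$ be a faithful normal positive functional on $A$, and put $\Omega=\psi^{1/2}$.

\begin{defn}
An \emph{edge space} over $(A,\psi)$ is an $A$--$A$ correspondence $E$ with a strongly continuous unitary group $U$ such that
\[
U_t(a\xi b)=\sigma^\psi_t(a)\,(U_t\xi)\,\sigma^\psi_t(b).
\]
An \emph{intertwiner} of edge spaces is a bounded bimodule map which intertwines the unitary groups.
\end{defn}

Let $\cH=E\oplus\overline E$, with unitary group $U\oplus\overline U$, and set
\[
\cF_A(E)=L^2(A)\oplus\bigoplus_{n\geq1}\cH^{\otimes_An}.
\]
A vector $\zeta\in\cH$ is \emph{left bounded} if $\Omega a\mapsto\zeta a$ is bounded, and it then has a creation operator $\ell(\zeta)$ on $\cF_A(E)$. Call $\xi\in E$ \emph{admissible} if it lies in the domain of $U_{-i/2}$ and both $\xi$ and $S\xi:=\overline{U_{-i/2}\xi}$ are left bounded. For such $\xi$ put
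\[
W(\xi)=\ell(\xi)+\ell(S\xi)^*.
\]
Let $\Phi(A,E)$ be the von Neumann algebra generated by $A$ and these operators. We keep the name $\psi$ for the vector functional of $\Omega$ on it. This is an operator-valued semicircular algebra in the sense of \cite{Shl99}, and its modular theory is the untwisted case of \cite{KW}.

\begin{thm}[\cite{Shl99,KW}]\label{thm:fock}
The admissible vectors are dense in $E$, and $\Omega$ is cyclic and separating for $\Phi(A,E)$. On $L^2(A)$ the modular data are those of $(A,\psi)$. On $\cH^{\otimes_An}$ the modular group is $(U_t\oplus\overline U_t)^{\otimes n}$, and the modular conjugation reverses the legs and conjugates each of them.
\end{thm}

In particular $A$ is invariant, $W(\xi)\Omega=\xi$, and $\sigma^\psi_t(W(\xi))=W(U_t\xi)$. A unitary intertwiner $V\colon E\to E'$ induces an isomorphism $\Phi(A,E)\cong\Phi(A,E')$ which preserves $\psi$, fixes $A$, and sends $W(\xi)$ to $W(V\xi)$. When $A=\C$, the algebra $\Phi(\C,E)$ is the free Araki--Woods algebra of $U$, regarded as an orthogonal representation.


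\section{Graph Algebras with a Continuum of Edges}\label{sec:graph}

We first check that any sufficiently large family of edges generates $\Phi(A,E)$, and that edges can be added in stages.

\begin{lem}\label{lem:generate}
Let $\mathcal X\subset E$ be a $U$-invariant set of admissible vectors such that $A\mathcal XA$ is total in $E$. Then $A$ and $W(\mathcal X)$ generate $\Phi(A,E)$.
\end{lem}

\begin{proof}
The closed sub-bimodule generated by $U_{-i/2}\mathcal X$ reduces $U$. Since $U_{-i/2}$ is injective, it contains $\mathcal X$. Hence $\mathcal X\cup S\mathcal X$ generates $\cH$ as a bimodule. A word in $A$ and $n$ of the operators $W(\xi),W(\xi)^*$ sends $\Omega$ to the corresponding elementary tensor in $\cH^{\otimes_An}$ plus shorter tensors. By induction on $n$, the vector $\Omega$ is cyclic for the algebra in question. That algebra is also invariant.
\end{proof}

If $A$ is an invariant subalgebra of $(D,\psi)$, an edge space $E$ over $A$ induces the edge space
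\[
\Ind E=L^2(D)\otimes_AE\otimes_AL^2(D)
\]
over $D$, with unitary group $\Delta^{it}\otimes U_t\otimes\Delta^{it}$. It contains $E$.

\begin{lem}\label{lem:stages}
Let $E=E_0\oplus E_1$ and $D=\Phi(A,E_0)$. Then $D$ is identified with the invariant subalgebra of $\Phi(A,E)$ generated by $A$ and the edges in $E_0$. There is an isomorphism
\[
(\Phi(A,E),\psi)\cong(\Phi(D,\Ind E_1),\psi)
\]
which fixes $D$ and sends $W(\xi)$ to $W(\xi)$ for admissible $\xi\in E_1$.
\end{lem}

\begin{proof}
Put $\cH_1=E_1\oplus\overline{E_1}$. By Theorem~\ref{thm:fock}, $\cF_A(E_0)=L^2(D)$. Sorting tensors by the number of legs in $\cH_1$ gives
\[
\cF_A(E)=\bigoplus_{n\geq0}L^2(D)\otimes_A\big(\cH_1\otimes_AL^2(D)\big)^{\otimes_An}=\cF_D(\Ind E_1).
\]
This identification preserves $\Omega$ and the modular groups. Under it, $A$ and the edges in $E_0$ act through the left action of $D$. An admissible $\xi\in E_1$ is admissible in $\Ind E_1$ and has the same operator $W(\xi)$. So $\Phi(A,E)$ becomes an invariant subalgebra of $\Phi(D,\Ind E_1)$ for which $\Omega$ is cyclic.
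\end{proof}

\subsection{The Poisson algebra as a corner}\label{subsec:corner}

For the rest of the paper, $B$ is a factor with a faithful normal state $\omega$, and
\[
A=B\oplus\C,\qquad p=1\oplus0,\qquad q=0\oplus1,\qquad\psi(b\oplus t)=\omega(b)+t.
\]
Thus $\psi(p)=\psi(q)=1$. Given a weight $\vphi$ on $B$, let $E_\vphi=pE_\vphi q$ be the left $B$-module $L^2(B)$ with $U_t\xi=\omega^{it}\xi\vphi^{-it}$.

\begin{prop}\label{prop:corner}
$(q\Phi(A,E_\vphi)q,\psi)\cong(\Gamma(B,\vphi),\vphi_\Omega)$.
\end{prop}

\begin{proof}
Identify $\overline{E_\vphi}$ with the right $B$-module $L^2(B)$ through $J$. For $x\in\mathfrak n_\vphi$, the definition of the relative modular operator gives $S(x\vphi^{1/2})=x^*\omega^{1/2}$. This vector is left bounded, and so is every vector of $E_\vphi$. Hence $W_x:=W(x\vphi^{1/2})$ is defined. It satisfies $W_x=pW_xq$ and $bW_x=W_{bx}$ for $b\in B$. The set $\mathfrak n_\vphi\vphi^{1/2}$ is dense and $U$-invariant, so $A$ and the $W_x$ generate $\Phi(A,E_\vphi)$ by Lemma~\ref{lem:generate}. It follows that the corner at $q$ is generated by the products $W_x^*W_y$.

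The map $y\omega^{1/2}\otimes\eta\mapsto y\eta$ identifies $\overline{E_\vphi}\otimes_AE_\vphi$ with $H=L^2(B)$. Therefore
\[
q\cF_A(E_\vphi)q=\cF(H),\qquad p\cF_A(E_\vphi)q=H\otimes\cF(H).
\]
The first space is the standard form of the corner, with $q\Omega$ as its vacuum. As an operator from the first space to the second, $W_x=\ell(x\vphi^{1/2})+\pi(x)$. Consequently
\[
W_x^*W_y=\vphi(x^*y)1+\ell(y^*x\vphi^{1/2})^*+\ell(x^*y\vphi^{1/2})+\pi(x^*y)=X(x^*y).\qedhere
\]
\end{proof}

\subsection{Recognizing integrable weights}

For any $(D,\psi)$, let
\[
\Reg(D)=L^2(D)\otimes L^2(\R)\otimes L^2(D),\qquad U_t=\Delta^{it}\otimes\lambda_t\otimes\Delta^{it},
\]
with $D$ acting on the left of the first leg and on the right of the last. An edge space is \emph{regular} if it embeds in a multiple of $\Reg(D)$. Conjugates and inductions of regular edge spaces are regular.

By polar decomposition of intertwiners, every edge space splits as $E=E_r\oplus E_s$. Here $E_r$ is regular, and $E_s$ has no non-zero intertwiner to or from a regular edge space. We call $E_s$ the \emph{singular part}. Over $A=B\oplus\C$ we will need the regular edge spaces
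\[
P=p\Reg(A)q=L^2(B)\otimes L^2(\R),\qquad L=q\Reg(A)q=L^2(\R).
\]
The first joins the two vertices, and the second consists of loops at $q$.

The following is a reformulation of the comparison between integrable and dominant weights in \cite{CT77}.

\begin{lem}\label{lem:integrable}
The weight $\vphi$ is integrable if and only if $E_\vphi$ is regular.
\end{lem}

\begin{proof}
Let $P'=L^2(\R,L^2(B))$ with $(U_t\zeta)(s)=\omega^{it}\zeta(s-t)\vphi^{-it}$. Right multiplication of $\zeta(s)$ by $\vphi^{is}\omega^{-is}$ is a unitary intertwiner $P'\to P$. So $E_\vphi$ is regular exactly when the intertwiners $E_\vphi\to P'$ have no common kernel.

For $x\in B$ put $(T_x\xi)(s)=\xi\sigma^\vphi_s(x)$. This is a bounded map into $P'$ exactly when $x\in\mathfrak r$, and it is then an intertwiner. The weak closure of $\mathfrak r$ is $rB$ for a projection $r$. The common kernel of the $T_x$ with $x\in\mathfrak r$ is $L^2(B)(1-r)$. It remains to see that every intertwiner $T$ vanishes on this space.

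Let $g\in C_c(\R)$. The map $\xi\mapsto g*T\xi$ is an intertwiner with values in the continuous functions. Evaluating at $0$ gives a bounded left $B$-module map, so $(g*T\xi)(0)=\xi x$ for some $x\in B$. Covariance gives $(g*T\xi)(s)=U_s((U_{-s}\xi)x)=(T_x\xi)(s)$, and therefore $x\in\mathfrak r$. If $\xi r=0$, then $g*T\xi=0$ for every $g$, and so $T\xi=0$.
\end{proof}


\section{Tools of the Trade}\label{sec:tools}

\subsection{Regular edges and type $\mathrm{III}_1$ factors}

The first lemma and its proof are taken from the proof of \cite[Lemma 3.3]{Cha}.

\begin{lem}\label{lem:unique}
Over a type $\mathrm{III}_1$ factor $(D,\psi)$, any two non-zero regular edge spaces are unitarily equivalent.
\end{lem}

\begin{proof}
The two actions of $D$ and the group $U$ generate on $\Reg(D)$ the crossed product $\mathcal P$ of $D\bar\otimes D^{\op}$ by the flow $\sigma^\psi_t\otimes\sigma^{\psi^{\op}}_{-t}$. Regular edge spaces are the same as separable normal representations of $\mathcal P$.

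The flow preserves $\psi\otimes\psi^{\op}$. Using the dual weight, $c(\mathcal P)$ is therefore the crossed product of $D\bar\otimes D^{\op}$ by the action $(t,r)\mapsto\sigma^\psi_{r+t}\otimes\sigma^{\psi^{\op}}_{r-t}$ of $\R^2$. After a change of variables this is the factor $c(D)\bar\otimes c(D^{\op})$. So $\mathcal P$ is a type $\mathrm{III}_1$ factor, and all of its non-zero separable normal representations are equivalent.
\end{proof}

\begin{lem}\label{lem:factor}
If $E$ is a regular edge space over $A=B\oplus\C$ and $pEq\neq0$, then $\Phi(A,E)$ is a type $\mathrm{III}_1$ factor.
\end{lem}

\begin{proof}
For $n\geq1$, the modular group on $\cH^{\otimes_An}$ is contained in a multiple of $\lambda$, so it has no non-zero invariant vector. Hence the centralizer of $\psi$ lies in $A$. The corner at $q$ thus has trivial centralizer. It is not $\C$, because $\overline{pEq}\otimes_ApEq\neq0$. So the corner is a type $\mathrm{III}_1$ factor.

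The central support of $q$ lies in the centralizer, and hence in the center of $A$. It is therefore $q$ or $1$. It is not $q$, since $pW(\xi)q\neq0$ for some $\xi$.
\end{proof}

\subsection{Transport and approximation lemmas}

\begin{lem}\label{lem:transport}
Let $(D,\psi)$ be a type $\mathrm{III}_1$ factor, and let $p,q$ be projections in the centralizer with $\psi(p)=\psi(q)=1$. Let $B_0\subset pDp$ and $R_0\subset qDq$ be unital invariant subalgebras, with $B_0$ finite dimensional and $R_0$ a type $\mathrm{III}_1$ factor. Then there is $w=(w_n)\in D^\cU$ such that $w_nw_n^*=p$, $w_n^*w_n=q$, $w^*B_0w\subset R_0^\cU$, and
\begin{equation}\label{eq:almost}
\lim_\cU\ \sup_{|s|\leq T}\|\Omega\sigma^\psi_s(w_n)-w_n\Omega\|=0\qquad\text{for all }T>0.
\end{equation}
\end{lem}

\begin{proof}
Choose matrix units $e^\alpha_{ij}$ for $B_0$ which diagonalize $\psi$, and put $\mu^\alpha_i=\psi(e^\alpha_{ii})$. Then $\sigma_t(e^\alpha_{i1})=(\mu^\alpha_i/\mu^\alpha_1)^{it}e^\alpha_{i1}$. By Theorem~\ref{thm:AH}, there are projections $f^\alpha_i$ in the centralizer of $R_0^\cU$ with sum $q$ and masses $\mu^\alpha_i$.

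These projections are equivalent in the type $\mathrm{III}$ factor $R_0^\cU$, and in each non-zero corner of $R_0^\cU$ all faithful normal states are conjugate. So we can choose $v^\alpha_i\in R_0^\cU$ with source $f^\alpha_1$ and range $f^\alpha_i$ which carries the normalized restriction of $\psi^\cU$ on the first corner to that on the second. This says that $\sigma_t(v^\alpha_i)=(\mu^\alpha_i/\mu^\alpha_1)^{it}v^\alpha_i$. The centralizer of $D^\cU$ is a factor, so it contains a partial isometry $a_\alpha$ with source $f^\alpha_1$ and range $e^\alpha_{11}$. Put
\[
w=\sum_{\alpha,i}e^\alpha_{i1}\,a_\alpha\,(v^\alpha_i)^*.
\]
Then $w$ is in the centralizer of $\psi^\cU$, $ww^*=p$, $w^*w=q$, and $w^*e^\alpha_{ij}w=v^\alpha_i(v^\alpha_j)^*\in R_0^\cU$.

Fix $v\in D$ with source $q$ and range $p$. Write the unitary $v^*w$ of $(qDq)^\cU$ as $e^{ih}$, lift $h$ to a self-adjoint sequence $(h_n)$ in $qDq$, and put $w_n=ve^{ih_n}$. By Theorem~\ref{thm:AH}, $\|w_n\psi w_n^*-p\psi p\|\to0$ along $\cU$. The Powers--St\o rmer inequality then gives
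\[
\|(\Delta^{1/2}-1)w_n\Omega\|=\|\Omega w_n-w_n\Omega\|\to0.
\]
So the spectral measures of $\Delta$ at the unit vectors $w_n\Omega$ concentrate at $1$. Since $\Omega\sigma_s(w_n)=\Delta^{is}(\Omega w_n)$, this implies \eqref{eq:almost}.
\end{proof}

The next lemma is the analogue for states of the implication (1)$\Rightarrow$(2) in \cite[Proposition 1.1]{Shl26}. A variant without preservation of the state is \cite[Lemma 3.4]{Cha}.

\begin{lem}\label{lem:AAP}
Let $N$ be an invariant von Neumann subalgebra of $(M,\psi)$. Suppose that for all finite sets $F\subset N$ and $G\subset M$ and all $\varepsilon>0$, there is a $\psi$-preserving automorphism $\beta$ of $M$ with
\[
\|\beta(x)-x\|_\psi<\varepsilon\quad(x\in F),\qquad\dist(\beta(y)\Omega,L^2(N))<\varepsilon\quad(y\in G).
\]
Then $(N,\psi)\cong(M,\psi)$.
\end{lem}

\begin{proof}
Let $(x_i)$ and $(y_i)$ be $\|\cdot\|_\psi$-dense sequences in $N$ and $M$, and put $\gamma_1=\mathrm{id}$. At step $n$, let $F$ consist of $x_1,\ldots,x_n$ and all the elements $z_{m,i}\in N$ chosen earlier. Apply the hypothesis with $G=\{\gamma_n^{-1}(y_i):i\leq n\}$ and $\varepsilon=2^{-n}$, and put $\gamma_{n+1}=\gamma_n\beta^{-1}$. Then $\|\gamma_{n+1}(x)-\gamma_n(x)\|_\psi<2^{-n}$ on $F$. We can also choose $z_{n,i}\in N$ with $\|y_i-\gamma_{n+1}(z_{n,i})\|_\psi<2^{-n}$ for $i\leq n$.

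The isometries $x\Omega\mapsto\gamma_n(x)\Omega$ converge strongly on $L^2(N)$ to an isometry $V$. It is onto $L^2(M)$, because $\|y_i\Omega-Vz_{n,i}\Omega\|\leq2^{1-n}$. For $x\in N$, the bounded sequence $\gamma_n(x)$ converges on $\Omega$, and hence strongly, to some $\gamma(x)\in M$. Passing to the limit in $\gamma_n(x)\gamma_n(x')\Omega$ gives $\gamma(x)=VxV^*$.

Each $\gamma_n$ commutes with $\sigma^\psi$. So $\gamma(N)$ is an invariant von Neumann subalgebra for which $\Omega$ is cyclic, and $\gamma(N)=M$.
\end{proof}


\section{Dismantling the Graph}\label{sec:main}

We now determine when $(q\Phi(A,E)q,\psi)\cong(R,\rho)$. For regular $E$, we first replace the edges by infinitely many copies of $P$ and $L$. The loops generate a copy of $R$, and we then show that the whole corner is isomorphic to this copy.

\subsection{Rewiring}

\begin{prop}\label{prop:rewire}
Let $B$ be any factor, and let $E,E'$ be regular edge spaces over $A$ with $pEq\neq0$ and $pE'q\neq0$. Then $(\Phi(A,E),\psi)\cong(\Phi(A,E'),\psi)$ by an isomorphism fixing $A$.
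\end{prop}

\begin{proof}
By symmetry it is enough to compare $E$ with $E\oplus E'$. The edge space $pEq$ embeds in a multiple of $P$, so it is a normal representation of $c(B)$. It is not irreducible. Otherwise $c(B)$ would have a type I factor as a direct summand. The dual flow would preserve this summand by continuity and would scale its trace, which is impossible.

Choose a proper non-zero edge subspace $E_0\subset pEq$ and put $E_1=E\ominus E_0$. By Lemma~\ref{lem:factor}, $D=\Phi(A,E_0)$ is a type $\mathrm{III}_1$ factor. Lemmas~\ref{lem:stages} and \ref{lem:unique} give
\[
\Phi(A,E)\cong\Phi(D,\Ind E_1)\cong\Phi(D,\Ind(E_1\oplus E'))\cong\Phi(A,E\oplus E').
\]
Each of these isomorphisms fixes $D$ and preserves $\psi$.
\end{proof}

Together with Proposition~\ref{prop:corner} and Lemma~\ref{lem:integrable}, this has the following consequence.

\begin{cor}\label{cor:independent}
If $\vphi$ and $\vphi'$ are integrable weights on a factor $B$, then
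\[
(\Gamma(B,\vphi),\vphi_\Omega)\cong(\Gamma(B,\vphi'),\vphi'_\Omega).
\]
\end{cor}

\subsection{Evicting a vertex}

\begin{prop}\label{prop:evict}
Let $B$ be an injective factor and let $\omega$ be as in Lemma~\ref{lem:martingale}. If $E$ is a regular edge space over $A$ with $pEq\neq0$, then $(q\Phi(A,E)q,\psi)\cong(R,\rho)$.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:rewire} we may take $E=\bigoplus_{j\geq1}(P_j\oplus L_j)$, where the $P_j$ and $L_j$ are copies of $P$ and $L$. Put $\cM=\Phi(A,E)$ and $M=q\cM q$. For $f\in L^2(\R)$ with compactly supported Fourier transform, let
\[
y_j(f)=W(\omega^{1/2}\otimes f),\qquad c_j(f)=W(f),
\]
where the vectors are taken in $P_j$ and $L_j$ respectively. By Lemma~\ref{lem:generate}, these operators and $A$ generate $\cM$. So $M$ is generated by the elements
\begin{equation}\label{eq:generators}
c_j(f)\qquad\text{and}\qquad y_i(f)^*\,b\,y_j(g),\quad b\in B.
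\end{equation}
The $c_j(f)$ generate an invariant subalgebra $N\subset M$, and $(N,\psi)\cong(R,\rho)$ by Theorem~\ref{thm:R}(a).

Let $M_k$ be the unital $*$-subalgebra of $M$ generated by the elements \eqref{eq:generators} with $i,j\leq k$ and $b\in B_k$. Let $N_k$ be the one generated by the $c_j(f)$ with $j\leq k$. The unions of these algebras are $\|\cdot\|_\psi$-dense in $M$ and $N$. By Lemma~\ref{lem:AAP} it suffices to prove the following.

\medskip\noindent
\textbf{Claim.} \emph{For each $k$ there are $\psi$-preserving automorphisms $\beta_n$ of $M$ which fix $N_k$ pointwise and satisfy $\lim_\cU\dist(\beta_n(y)\Omega,L^2(N))=0$ for all $y\in M_k$.}
\medskip

Let $D\subset\cM$ be generated by $A$ and all the edges except $P_1,\ldots,P_k$ and $L_{k+1},\ldots,L_{2k}$. It contains $N_k$, and it is a type $\mathrm{III}_1$ factor by Lemma~\ref{lem:factor}. The loops in $D$ generate an invariant type $\mathrm{III}_1$ factor $R_0\subset N\cap qDq$. Apply Lemma~\ref{lem:transport} with $B_0=B_k$ to obtain $w=(w_n)$.

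By Lemma~\ref{lem:stages}, $\cM=\Phi\big(D,\bigoplus_{j\leq k}(\Ind P_j\oplus\Ind L_{k+j})\big)$. Here
\[
\Ind P=L^2\big(\R,\,L^2(D)p\otimes qL^2(D)\big),\qquad\Ind L=L^2\big(\R,\,L^2(D)q\otimes qL^2(D)\big),
\]
and in both spaces $(U_t\zeta)(s)=(\Delta^{it}\otimes\Delta^{it})\zeta(s-t)$. Define $V_n\colon\Ind P\to\Ind L$ by multiplying the first leg of $\zeta(s)$ on the right by $\sigma^\psi_s(w_n)$. This is a unitary $D$--$D$ bimodule map. It is an intertwiner because
\[
\Delta^{it}\big(\xi\,\sigma^\psi_{s-t}(w_n)\big)=(\Delta^{it}\xi)\,\sigma^\psi_s(w_n).
\]
For each $j\leq k$, exchange $\Ind P_j$ and $\Ind L_{k+j}$ by means of $V_n$ and $V_n^*$. This induces a $\psi$-preserving automorphism $\beta_n$ of $\cM$ which fixes $D$ pointwise. In particular it preserves $M$ and fixes $N_k$.

For $j\leq k$, the vectors $\beta_n(y_j(f))\Omega$ and $w_nc_{k+j}(f)\Omega$ both lie in $\Ind L_{k+j}$. They are the functions
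\[
s\mapsto f(s)\,\Omega\sigma^\psi_s(w_n)\otimes q\Omega\qquad\text{and}\qquad s\mapsto f(s)\,w_n\Omega\otimes q\Omega.
\]
Therefore
\[
\|\beta_n(y_j(f))-w_nc_{k+j}(f)\|_\psi^2=\int_\R|f(s)|^2\,\|\Omega\sigma^\psi_s(w_n)-w_n\Omega\|^2\,ds.
\]
The integrand is at most $4|f(s)|^2$, so by \eqref{eq:almost} this tends to $0$ along $\cU$.

Since the $\beta_n$ preserve $\psi$, they define a $*$-homomorphism $\beta\colon\cM\to\cM^\cU$ by $\beta(x)=(\beta_n(x))_n$. We have just shown that $\beta(y_j(f))=wc_{k+j}(f)$. For $i,j\leq k$ and $b\in B_k$ it follows that
\[
\beta\big(y_i(f)^*\,b\,y_j(g)\big)=c_{k+i}(f)^*\,(w^*bw)\,c_{k+j}(g)\in N^\cU.
\]
Also $\beta(c_j(f))=c_j(f)$ for $j\leq k$. Hence $\beta(M_k)\subset N^\cU$, which proves the Claim.
\end{proof}

\subsection{Edges that will not move}

\begin{prop}\label{prop:singular}
Let $B$ be an injective factor and let $E=pEq$ be an edge space over $A$. If $(q\Phi(A,E)q,\psi)\cong(R,\rho)$, then $E$ is regular.
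\end{prop}

\begin{proof}
Put $\cM=\Phi(A,E)$, and let $D=\Phi(A,E_s)\subset\cM$ be the algebra of the singular part. We will show that $qDq$ is injective. It is invariant in $q\cM q$, so Theorem~\ref{thm:R}(c) then gives $qDq=\C q$, and hence $E_s=0$.

For $x\in\cM$ and a square-integrable $g\in L(\R)$, we have $\Tr(g^*x^*xg)=\psi(x^*x)\Tr(qg^*g)$. So $x\Omega\otimes qg\mapsto xg$ extends to a unitary
\[
L^2(\cM)\otimes L^2(qL(\R),\Tr)\to L^2(c(\cM),\Tr).
\]
Let $\widetilde E$ be the image of $E_s\otimes L^2(qL(\R),\Tr)$. It is a $c(A)$--$c(A)$ sub-bimodule, and $\widetilde E=p\widetilde Eq$.

We first check that $\widetilde E$ has no non-zero coarse sub-bimodule. Any $c(A)$--$c(A)$ bimodule $Z=pZq$ is an edge space over $A$ for $U_t\zeta=u_t\zeta u_t^*$. With this structure $\widetilde E$ is a multiple of $E_s$, since $u_t(xg)u_t^*=\sigma^\psi_t(x)g$. On the other hand, $pL^2(c(A))\otimes L^2(c(A))q$ is the tensor product of a normal representation of $c(B)$ with a unitary representation of $\R$. By Fell absorption it embeds in a multiple of $P$, so it is regular. A coarse sub-bimodule of $\widetilde E$ is thus a regular edge subspace of a multiple of $E_s$, and must be zero.

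Let $z$ be the central support of $q$ in $\cM$. Then $z\cM$ is a type $\mathrm{III}$ factor isomorphic to its corner $R$. Choose non-zero projections $e_n\in L(\R)$ of finite trace which increase to $1$. By Theorem~\ref{thm:R}(b), each $N_n=ze_nc(\cM)e_n$ is an interpolated free group factor. Its subalgebra $ze_nc(A)e_n$ is injective, so it lies in a maximal injective subalgebra $Q_n$. By Theorem~\ref{thm:coarse}, $L^2(N_n)\ominus L^2(Q_n)$ is coarse as a bimodule over $e_nc(A)e_n$.

The bimodule $e_n\widetilde Ee_n\subset L^2(N_n)$ has no non-zero coarse sub-bimodule over $e_nc(A)e_n$. Indeed, suppose that $\zeta=e_n\zeta e_n$ defines a normal functional on $e_nc(A)e_n\bar\otimes(e_nc(A)e_n)^{\op}$. Then it defines a normal functional on $c(A)\bar\otimes c(A)^{\op}$, so it generates a coarse sub-bimodule of $\widetilde E$, and $\zeta=0$. The orthogonal projection onto $L^2(N_n)\ominus L^2(Q_n)$ is a bimodule map, so it vanishes on $e_n\widetilde Ee_n$. Therefore
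\[
e_n\,a\,W(\xi)\,b\,e_n\in Q_n\qquad\text{for all }a,b\in c(A)\text{ and admissible }\xi\in E_s.
\]
The algebra generated by these elements and $ze_nc(A)e_n$ is injective, being a subalgebra of the finite injective algebra $Q_n$. These algebras increase with $n$, and their union is weakly dense in $z\,c(D)$. So $z\,c(D)$ is injective. The same then holds for its corner $c(qDq)$, and hence for $qDq$.
\end{proof}

\subsection{The verdict}

\begin{thm}\label{thm:main}
Let $B$ be an injective factor with separable predual, and let $\vphi$ be a normal, faithful, semifinite weight on $B$. Then
\[
(\Gamma(B,\vphi),\vphi_\Omega)\cong(R,\rho)
\]
if and only if $\vphi$ is integrable.
\end{thm}

\begin{proof}
Choose $\omega$ as in Lemma~\ref{lem:martingale}. By Proposition~\ref{prop:corner}, the left-hand side is $(q\Phi(A,E_\vphi)q,\psi)$. By Propositions~\ref{prop:evict} and \ref{prop:singular}, this is isomorphic to $(R,\rho)$ exactly when $E_\vphi$ is regular. Lemma~\ref{lem:integrable} finishes the proof.
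\end{proof}

\begin{cor}\label{cor:typeI}
Let $h$ be a non-singular positive self-adjoint operator on $K$, and let $\vphi=\Tr(h\,\cdot\,)$. Then $(\Gamma(\mathcal B(K),\vphi),\vphi_\Omega)\cong(R,\rho)$ if and only if $h$ has absolutely continuous spectrum. Moreover, for some $h$ the modular operator of $\vphi_\Omega$ has absolutely continuous spectrum off the vacuum, and yet $\vphi_\Omega$ is not isomorphic to any free quasi-free state.
\end{cor}

\begin{proof}
Write $\omega=\Tr(k\,\cdot\,)$. Then $E_\vphi=K\otimes\overline K$ with $U_t=k^{it}\otimes\overline{h^{it}}$. Intertwiners $E_\vphi\to P$ are the identity on the first leg, and they intertwine $\overline{h^{it}}$ with $\overline{k^{it}}\otimes\lambda_t$, a multiple of $\lambda_t$. So $E_\vphi$ is regular exactly when $h$ has absolutely continuous spectrum.

By a classical construction of Wiener and Wintner \cite{WW}, there is a singular probability measure $\mu$ on $\R$ whose Fourier transform lies in $L^4$. Then $\mu*\check\mu$ is absolutely continuous. Let $\log h$ have spectral measure $\mu$. The modular group of $\vphi_\Omega$ has spectral measure $(\mu*\check\mu)^{*n}$ on the $n$-th tensor power. A free quasi-free state with such a modular group is isomorphic to $(R,\rho)$ by Theorem~\ref{thm:R}(a), and the first assertion excludes this.
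\end{proof}

\begin{rem}
Some hypothesis on $B$ is needed in Theorem~\ref{thm:main}. For integrable $\vphi$, the algebra $\Phi(A,E_\vphi)$ is a type $\mathrm{III}$ factor, so its corners at $p$ and $q$ are isomorphic. Thus $\Gamma(B,\vphi)$ contains $B$ with expectation. Free Araki--Woods factors are solid (see \cite{BHV}), so $\Gamma(B,\vphi)$ is not one of them when $B=L(\F_2\times\F_2)\bar\otimes\mathcal B(\ell^2)$.
\end{rem}


\section*{Appendix}

\subsection*{Some index two subfactors}

Let $U$ be an orthogonal representation of $\R$ on a non-zero real Hilbert space with complexification $K$. Let $(M_U,\vphi_U)$ be its free Araki--Woods algebra with the free quasi-free state. Changing the sign of every semicircular generator is a state-preserving automorphism, and we write $M_U^{\mathrm{ev}}$ for its fixed point algebra.

\begin{prop*}
$(M_U^{\mathrm{ev}},\vphi_U)\cong(R,\rho)$ if and only if $U$ has absolutely continuous spectrum. In particular, $(R,\rho)$ is isomorphic to its own even subfactor.
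\end{prop*}

\begin{proof}
Take $B=\C$ and $E=pEq=K$, and identify $\overline K$ with $K$ by the real structure. Then $q\cF_A(E)q$ and $p\cF_A(E)q$ are the even and odd parts of $\cF(K)$. The operator $W(\xi)$ between them is the restriction of the generator $\ell(\xi)+\ell(S\xi)^*$ of $M_U$. The corner at $q$ is generated by the products $W(\xi)^*W(\eta)$, so it is $M_U^{\mathrm{ev}}$ in its standard representation. Finally, $E$ is regular exactly when $U$ has absolutely continuous spectrum. Now apply Propositions~\ref{prop:evict} and \ref{prop:singular}.
\end{proof}

\subsection*{Table of notation}

{\footnotesize
\begin{center}
\begin{tabular}{|c|p{4.4in}|}
\hline
Symbol & Meaning\\ \hline
$(\Gamma(B,\vphi),\vphi_\Omega)$ & free Poisson algebra with its vacuum state\\ \hline
$(R,\rho)$ & free Araki--Woods factor of the regular representation, with its free quasi-free state\\ \hline
$c(M)$, $M^\cU$ & continuous core and Ocneanu ultrapower\\ \hline
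$\Phi(A,E)$, $W(\xi)$ & algebra of an edge space and its generators\\ \hline
$p$, $q$ & the vertices of $A=B\oplus\C$ carrying $B$ and $\C$\\ \hline
$E_\vphi$ & the edge space $L^2(B)$ with flow $\omega^{it}\,\cdot\,\vphi^{-it}$\\ \hline
$\Reg(D)$, $P$, $L$ & the regular edge space, and the corners $p\Reg(A)q$ and $q\Reg(A)q$\\ \hline
$E_r$, $E_s$, $\Ind E$ & regular part, singular part and induction of an edge space\\ \hline
\end{tabular}
\end{center}
}

\end{document}
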